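# Gonality of $X_0(N)$ via bad reduction and automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Najman and Orlić tabulated the gonality of $X_0(N)$ at 209 levels, relying on long computer searches. We replace many of these searches by short geometric arguments and obtain their result at 179 levels. At sixteen of them we also find the exact $\mathbb C$-gonality where their tables give an interval. The remaining 30 levels are not treated, so this is a simpler proof of part of their theorem only.

## 1. Introduction

For a curve $X$ over a field $k$, the gonality $\operatorname{gon}_kX$ is the minimum of the degrees of the non-constant elements of $k(X)$.

The curves $X_0(N)$ of $\mathbb C$-gonality 2, 3 and 4 were classified by Ogg [Ogg], Hasegawa and Shimura [HS1], and Jeon and Park [JP]. The main theorem of Najman and Orlić [NO, Theorem 1.1] gives values or bounds for the gonalities over $\mathbb Q$ and $\mathbb C$, for all $N\le169$ and 40 larger levels. Its hardest lower bounds come from exhaustive searches through Riemann–Roch spaces over finite fields, and later work [DT, Or3] also proceeds by search.

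That theorem needs one correction: Orlić [Or3] showed that $\operatorname{gon}_{\mathbb Q}X_0(133)=7$, rather than 8. **We do not prove the corrected theorem in full.** We leave out the levels in
$$\begin{aligned}\mathcal E=\{&76,82,86,97,99,102,106,109,113,127,133,134,137,140,145,\\&148,152,153,157,163,169,173,175,181,196,197,200,211,223,271\}.\end{aligned}$$

**Theorem 1.1.** *The gonalities of $X_0(N)$ are as in the table of Section 8. In particular, the gonality entries of [NO, Tables 1–3] hold at every level outside $\mathcal E$.*

The new arguments concern the following levels.

**Theorem 1.2.** *Let $X=X_0(N)$.*

1. *$\operatorname{gon}_{\mathbb C}X=\operatorname{gon}_{\mathbb Q}X=6$ for $N=84,90,93,108,112,115,117,122,128,144,147,162$.*
2. *$\operatorname{gon}_{\mathbb C}X=\operatorname{gon}_{\mathbb Q}X=8$ for $N=114,130,132,150,160,192$.*
3. *$\operatorname{gon}_{\mathbb C}X=6$ and $\operatorname{gon}_{\mathbb Q}X=8$ for $N=136,176$.*
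4. *$\operatorname{gon}_{\mathbb C}X\ge8$ for $N=154,170,178,180,182,198,201,202,218,219,228,245$.*

The running times reported in [NO] for these levels add up to about a month, and $N=182$ took 19 days in [Or3]. The calculations below can be done by hand.

Our main step is to reduce modulo a prime that divides the level. The curve then breaks into two copies of a smaller modular curve, and a function of low degree must divide its degree between them. The underlying inequality for two-component degenerations is due to Hartshorne [Har, Theorem 3.1], and the count of unmatched nodes appears in work of Coelho [Coe]. Bad reduction was applied to the gonality of Drinfeld modular curves in [CKK]. Here we use in addition that the components are glued by Frobenius.

When $4\mid N$ or $9\mid N$ we also use the full normalizer of $\Gamma_0(N)$, together with a count of pencils in the spirit of Accola [Acc] and Coppens [Cop].

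At the levels of Theorem 1.1 outside Theorem 1.2 we essentially follow [NO], and claim no simplification beyond Proposition 5.1. We cite no statement of [NO] in the proofs. We do quote classifications of curves of gonality at most 4, some of which were obtained by computer.

## 2. Notation and quoted results

We write $g(N)$ for the genus of $X_0(N)$, $w_m$ for its Atkin–Lehner involutions, and $X_0^+(N)=X_0(N)/w_N$. The number of fixed points of an involution $\sigma$ of $X$ is $\nu(\sigma)=2g(X)+2-4g(X/\sigma)$. A *pencil* of degree $d$ is a rational subfield of index $d$ of the function field, and $K$ denotes a canonical divisor.

We use the following results.

**(A)** [Ogg, HS1, JP] The curve $X_0(N)$ has gonality at most 2 exactly for
$$N\le33,\qquad N=35,36,37,39,40,41,46,47,48,49,50,59,71.$$
It has $\mathbb C$-gonality 3 exactly for $N=34,43,45,54,64,81$, where the $\mathbb Q$-gonality is 3, and $N=38,44,53,61$, where it is 4. It has $\mathbb C$-gonality 4 exactly for $N=99$, $N=109$ and $N$ in
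$$\begin{aligned}\mathcal T=\{&42,51,52,55\text{–}58,60,62,63,65\text{–}70,72\text{–}75,77\text{–}80,83,85,87\text{–}89,91,92,\\&94\text{–}96,98,100,101,103,104,107,111,119,121,125,131,142,143,167,191\}.\end{aligned}$$

**(B)** [DN] If $p\nmid M$ and $(M,p)\ne(73,2)$, then
$$\operatorname{gon}_{\overline{\mathbb F}_p}X_0(M)\ge\min(4,\operatorname{gon}_{\mathbb C}X_0(M)).$$

**(C)** [DR, VI.6.9] Let $N=pM$ with $p\nmid M$ prime. Put $C=X_0(M)_{\overline{\mathbb F}_p}$, let $F:C\to C$ be the Frobenius morphism of degree $p$, and let $S\subset C$ be the set of supersingular points. Then $F^2$ is the identity on $S$. The curve $X_0(N)$ has a semistable model whose special fibre is two copies of $C$, with each $P\in S$ on the first glued to $F(P)$ on the second. In particular
$$s:=\#S=g(N)-2g(M)+1.$$

Facts about Atkin–Lehner quotients are stated where they are used.

## 3. Lower bounds

Let $\varphi\ne\psi$ be non-constant maps from a smooth curve to $\mathbb P^1$. Their *coincidence divisor* is the pullback of the diagonal under $(\varphi,\psi)$. It is linearly equivalent to the sum of their polar divisors, so
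$$\#\{P:\varphi(P)=\psi(P)\}\le\deg\varphi+\deg\psi.\tag{1}$$
Taking $\psi=\varphi\circ\sigma$ gives a familiar case of the Castelnuovo–Severi inequality.

**Lemma 3.1.** *A function of degree less than $\nu(\sigma)/2$ is invariant under the involution $\sigma$.*

### 3.1. Lower bounds from a prime dividing the level

We keep the notation of (C) and put $\gamma=\operatorname{gon}C$.

**Proposition 3.2.** *Suppose that $X_0(N)_{\mathbb C}$ has a function $f$ of degree $d<s$. Then there are non-constant functions $u,v$ on $C$, of degrees $a\le b$, such that $v=u\circ F$ at all but $e$ points of $S$, where*
$$a+b+e\le d.$$

*Proof.* Identify $\mathbb C$ with $\mathbb C_p$ and pass to Berkovich curves. We use these standard facts [ABBR].

- The projective line is a tree. Each of its points has $d$ preimages under $f$, counted with their positive local degrees.
- The two components in (C) give points $\xi_1,\xi_2$ with residue curve $C$. The nodes give disjoint open arcs $I_P$, $P\in S$, joining them. The arc $I_P$ leaves $\xi_1$ in the direction $P$ and $\xi_2$ in the direction $F(P)$.
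- The action of $f$ on directions at $\xi_i$ is a non-constant map $f_i$ from $C$ to the residue line at $f(\xi_i)$. Its degree is the local degree of $f$ at $\xi_i$.

If $f(\xi_1)\ne f(\xi_2)$, a point separating these two has a preimage on every $I_P$, which forces $d\ge s$. Hence $f(\xi_1)=f(\xi_2)=x$, say.

If $f_1(P)\ne f_2(F(P))$, then $f(I_P)$ meets two components of the complement of $x$, so $I_P$ contains a preimage of $x$. Let $e$ be the number of such $P$. Counting the preimages of $x$ gives $\deg f_1+\deg f_2+e\le d$.

Since $F^2$ is the identity on $S$, the roles of $f_1$ and $f_2$ are symmetric. Let $u$ be the one of smaller degree and $v$ the other. ∎

**Corollary 3.3.** *Let $d=\operatorname{gon}_{\mathbb C}X_0(N)$.*

*(a) We have $d\ge\min(s,2\gamma)$.*

*(b) If $d<s$ and $d<(p+1)\gamma$, then $s\le d+(p-1)\lfloor d/2\rfloor$.*

*Proof.* Part (a) holds because $a,b\ge\gamma$. In (b) we have $b\le d-a<pa$, so $v\ne u\circ F$. By (1), $s-e\le pa+b$. Thus $s\le d+(p-1)a$, and $a\le d/2$. ∎

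### 3.2. Pencils of degree five

In this subsection $X$ is a complex curve of genus $g$ and gonality 5, and $n$ is the number of its pencils of degree 5. As 5 is prime, any two of them generate $\mathbb C(X)$.

**Lemma 3.4.** *(a) If $g\ge10$ and $X$ is not a smooth plane sextic, then $n\le7$.*

*(b) If $g=9$, then $n\le15$.*

*Proof.* We may assume $n\ge4$. Fix generators $f_1,f_2$ of two pencils, let $E$ be the sum of their polar divisors, and put $A=K-E$. The space $V=\langle1,f_1,f_2,f_1f_2\rangle\subset L(E)$ has dimension 4, so $\ell(A)=\ell(E)+g-11\ge g-7$.

For any other pencil choose a generator $f$ whose polar divisor $D$ is a general fibre. Then $f_1$ and $f_2$ are finite and injective on the five points of $D$. The restriction of $V$ to $D$ has dimension at least 3. Otherwise $f_2$ and $f_1f_2$ would be affine in $f_1$ on $D$, and five values of $f_1$ would satisfy a quadratic equation. The polar parts of $fV$ along $D$ now show that $\ell(E+D)\ge\ell(E)+3$. By Riemann–Roch,
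$$\ell(A-D)\ge\ell(A)-2.$$

(a) Subtract $\ell(A)-3$ general points from $A$. This gives $A'$ with $\ell(A')=3$ and $\ell(A'-D)\ge1$ for every such $D$. So each of the $n-2$ other pencils is the map $X\to\mathbb P^2$ defined by $A'$, followed by projection from a point.

It follows that this map is birational onto a curve of some degree $r$, having $n-2$ distinct points of multiplicity $r-5$. If $r\le6$, the curve is a smooth sextic. If $r\ge7$, the genus formula gives
$$(n-2)\binom{r-5}{2}\le\binom{r-1}{2}-10=\frac{(r-6)(r+3)}2,$$
so $n-2\le(r+3)/(r-5)\le5$.

(b) The curve has no net of degree at most 6. Indeed, a singular plane sextic or a non-birational image would give gonality at most 4. Hence $\ell(A)=2$ and $L(E)=V$.

If $\ell(A-D)\ge1$, then $|D|$ is the moving part of $|A|$, which accounts for at most one pencil. Otherwise $\ell(E+D)=7$, so $V\cap fV\ne0$. Then $f$ is cut out on the $(5,5)$-curve $(f_1,f_2)(X)\subset\mathbb P^1\times\mathbb P^1$ by $(1,1)$-curves with no common component. Their two base points, possibly infinitely near, have multiplicities on this curve adding up to 5.

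Thus some base point $Q$ has multiplicity at least 3. The arithmetic genus is 16, so there are at most two such points. The $(1,1)$-curves through $Q$ map $X$ birationally to a plane curve of degree at most 7, hence exactly 7. On it, $f$ is projection from one of at most $15-9=6$ double points. Therefore $n\le2+1+2\cdot6$. ∎

**Lemma 3.5.** *Let $H\subset\operatorname{Aut}X$ have order prime to 5 and stabilize a pencil of degree 5. Then $H$ embeds in $\mathrm{PGL}_2(\mathbb C)$, and every cyclic 2-subgroup of $H$ fixes a point of $X$. If $g$ is odd, $H$ contains no Klein four-group.*

*Proof.* The kernel of the action on the pencil has order dividing 5, so it is trivial. A cyclic 2-group preserves some fibre. That fibre has odd degree, so it contains a fixed point.

Suppose $\langle\sigma,\sigma'\rangle\subset H$ is a four-group. Choose the generator $f$ so that $f\circ\sigma=-f$ and $f\circ\sigma'=1/f$. Every fixed point of $\sigma$ is a zero or pole of $f$ of odd order, and the other zeros come in pairs. So $\sigma$ fixes an odd number of zeros and, by applying $\sigma'$, equally many poles. Thus $\nu(\sigma)\equiv2\pmod4$, which forces $g$ to be even. ∎

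## 4. Upper bounds

A map $X\to Y$ of degree $r$ over $k$ gives $\operatorname{gon}_kX\le r\operatorname{gon}_kY$. A curve of genus $g\ge2$ with a rational point has $\mathbb Q$-gonality at most $g$. If it is hyperelliptic, or trigonal with $g\ge5$, its minimal pencil is unique and so is generated by a function over $\mathbb Q$. All the quotients below have a rational cusp.

We also use Ligozat's criterion [Lig]. Put $\eta_\delta=\eta(\delta z)$ and take integers $r_\delta$ for $\delta\mid N$. Suppose that $\sum r_\delta=0$, that 24 divides $\sum\delta r_\delta$ and $\sum(N/\delta)r_\delta$, and that $\prod\delta^{r_\delta}$ is a square. Then $\prod\eta_\delta^{r_\delta}\in\mathbb Q(X_0(N))$. Its divisor is supported on the cusps, and its order at a cusp of denominator $c\mid N$ is
$$\frac{N}{24\,c\gcd(c,N/c)}\sum_\delta\frac{r_\delta\gcd(c,\delta)^2}{\delta}.$$

## 5. Results

### 5.1. Upper bounds from eta quotients and quotient maps

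**Proposition 5.1.** *We have $\operatorname{gon}_{\mathbb Q}X_0(88)\le4$, and $\operatorname{gon}_{\mathbb Q}X_0(N)\le6$ for $N=84,112,135$.*

*Proof.* Ligozat's criterion applies to the following functions.

| $N$ | function | non-zero orders |
|---|---|---|
| 88 | $\eta_2\eta_{22}/(\eta_4\eta_{44})$ | $\pm1$ at 8 cusps |
| 84 | $\eta_2\eta_{42}/(\eta_6\eta_{14})$ | $\pm1$ at 12 cusps |
| 112 | $\eta_1^2\eta_4\eta_{14}^3/(\eta_2^3\eta_7^2\eta_{28})$ | $\pm3$ at 4 cusps |
| 135 | $\eta_3\eta_{45}/(\eta_9\eta_{15})$ | $\pm1$ at 12 cusps |

Their degrees are 4, 6, 6 and 6. ∎

**Proposition 5.2.** *The $\mathbb Q$-gonality of $X_0(N)$ is at most 4 for $N\in\mathcal T$, at most 6 for $N$ in Theorem 1.2(1), at most 8 for $N$ in Theorem 1.2(2), and at most 12 for $N=154$.*

*Proof.* We omit the levels settled by Proposition 5.1.

*Degree 4.* The curve $X_0(96)$ is a double cover of $X_0(48)$. For the other $N\in\mathcal T$, some $X_0(N)/w_m$ is elliptic or hyperelliptic [FH]. One can take $m=N$, except for $(N,m)=(58,29),(70,35),(78,39),(100,4),(142,71)$.

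*Degree 6.* For $N=90,108,117,144$ use the triple cover of $X_0(N/3)$, and for $N=128$ the double cover of $X_0(64)$. The curves $X_0^+(93)$ and $X_0^+(115)$ are trigonal over $\mathbb Q$ [BD]. The curves $X_0^+(122)$, $X_0(147)/w_3$ and $X_0^+(162)$ are trigonal of genus at least 5 [HS2].

*Degrees 8 and 12.* The curves $X_0(114)/\langle w_3,w_{38}\rangle$ and $X_0(130)/\langle w_{10},w_{26}\rangle$ have genus 2. For $N=132,160,192$ use the double cover of $X_0(N/2)$. Finally, $X_0(150)\to X_0(50)$ has degree 4 and $X_0(154)\to X_0(77)$ has degree 3. ∎

### 5.2. Lower bounds from bad reduction

**Proposition 5.3.** *The following lower bounds for $\operatorname{gon}_{\mathbb C}X_0(N)$ hold.*

| $N$ | $p$ | $s$ | $\gamma\ge$ | bound |
|---|---|---|---|---|
| 90, 122, 162 | 2 | 6, 7, 9 | 3 | 6 |
| 114, 130, 150, 154 | 2 | 8, 8, 10, 8 | 4 | 8 |
| 170, 178, 182, 198, 202, 218 | 2 | 10, 8, 12, 12, 9, 11 | 4 | 8 |
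| 201, 219, 228 | 3 | 12, 14, 20 | 4 | 8 |
| 147 | 3 | 10 | 2 | 6 |
| 192 | 3 | 16 | 2 | 8 |
| 180, 245 | 5 | 24, 20 | 2 | 8 |

*Proof.* The values of $s$ come from (C), and the bounds for $\gamma$ from (A) and (B). The first four rows follow from Corollary 3.3(a). In the last three, a smaller gonality would give $s\le9$, $13$ and $19$ respectively, by Corollary 3.3(b). ∎

**Proposition 5.4.** *We have $\operatorname{gon}_{\mathbb C}X_0(N)\ge6$ for $N=84,93,115$.*

*Proof.* Take $(M,p)=(28,3),(31,3),(23,5)$, so that $s=8,6,8$. The curve $C$ has genus 2, with hyperelliptic involution $\iota=w_7,w_{31},w_{23}$ respectively [Ogg]. The fixed points of $\iota$ have complex multiplication by $\mathbb Q(\sqrt{-7})$, $\mathbb Q(\sqrt{-31})$, $\mathbb Q(\sqrt{-23})$, and $p$ is inert in each case. So $S$ contains the six Weierstrass points.

Suppose $d\le5$. In Proposition 3.2 we then have $a=2$. After a Möbius transformation, $u$ is the coordinate $x$ of a model $y^2=H(x)$ over $\mathbb F_p$, and $u\circ F=x^p$. The models in [Gal] reduce to
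$$H=(x-2)(x-3)(x^2+3x+3)(x^2+4x+1)\qquad(M=23),$$
$$H=x^6+x^5+x^2+x\qquad(M=31).$$

*Case $b=2$, $e\le1$.* Here $v=\mu(x)$ for a Möbius transformation $\mu$, and $x^p=\mu(x)$ at five or more branch points. For $p=3$ this contradicts (1).

For $p=5$ these points include three complete Frobenius orbits of roots of $H$. In particular $\mu$ exchanges two points, so it is an involution, with graph $\alpha xx'+\beta(x+x')+\delta=0$. The values of $(x\cdot x^5,\,x+x^5)$ on the four orbits are $(4,4),(4,1),(3,2),(1,1)$. No three of these are collinear, a contradiction.

*Case $b=3$, $e=0$.* The functions $v$ and $v\circ\iota$ are distinct and agree on $S$. By (1), $s\le6$, so $M=31$.

Write the equation of $(x,v)(C)$ as $c_0v^2-2c_1v+c_2=0$, where the $c_i$ are polynomials in $x$ of degree at most 3. At each root of $H$ this quadratic has the double root $v=x^3$. Hence
$$c_1-x^3c_0=\lambda H,\qquad c_2-x^3c_1=\lambda'H$$
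for constants $\lambda,\lambda'$. The coefficients of $x$ and $x^2$ in $c_1$ are $(\lambda,\lambda)$ by the first equation and $(0,-\lambda')$ by the second. So $\lambda=\lambda'=0$, and the equation becomes $c_0(v-x^3)^2=0$. This is impossible, since $x^3$ has degree 6 on $C$. ∎

**Proposition 5.5.** *We have $\operatorname{gon}_{\mathbb C}X_0(132)\ge8$.*

*Proof.* Take $p=3$ and $M=44$. Then $s=12$, and $C$ is non-hyperelliptic of genus 4 by (B). Let $Z$ be the sum of its six cusps. The Hasse invariant has weight 2, so $S\sim K+Z$.

As $\Gamma_0(44)$ is conjugate to $\Gamma(2)\cap\Gamma_0(11)$, the group $S_3=\langle\rho,\iota\rangle$ acts on $C$ and preserves $S$. The element $\rho$ of order 3 acts freely, because it fixes no cusp and $x^2+x+1$ has no root modulo 11. The involution $\iota$ has quotient $X_0(22)$, of genus 2, and its two fixed points are cusps.

There are at most two pencils of degree 3 on $C$. An involution exchanging them would have quotient birational to a cubic in $\operatorname{Sym}^2\mathbb P^1=\mathbb P^2$. Hence $S_3$ stabilizes each of them.

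Suppose $d\le7$. Proposition 3.2 gives $a=3$ and $b+e\le4$. Write $u\circ F=t^3$ with $\deg t=3$. Since $C/\rho$ has genus 2, $\rho$ does not fix $t$. In characteristic 3 we may therefore choose the coordinate on the target so that $t\circ\rho=t+1$.

Now $v\circ\rho$ and $v+1$ agree at $12-2e>2b$ or more points, so they are equal by (1). The polar divisor of $v$ is thus $\rho$-stable, which forces $b=3$. The coincidence divisor of $t^3$ and $v$ has degree 12, is $\rho$-stable, and contains at least 11 points of $S$. So it equals $S$.

The polar divisors $A$ of $t$ and $B$ of $v$ are the unique $\rho$-stable fibres of their pencils. Each is therefore $\iota$-stable of odd degree, so it contains a cusp, and so it is a $\rho$-orbit of cusps.

If $A=B$, the coincidence divisor contains a cusp, which is false. If $A\ne B$, then $Z=A+B$, and
$$3A+B\sim S\sim K+A+B$$
gives $2A\sim K$. Then $C$ has only one pencil of degree 3, so $A=B$ after all. ∎

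### 5.3. Lower bounds from the normalizer

Let $N=nh^2$ with $h\mid24$. The substitution $z\mapsto hz$ identifies $X_0(N)$ with the modular curve of
$$\Gamma_{n,h}=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z):h\mid b,\ nh\mid c\right\}.$$
This group is normalized by $\Gamma_0(n)$ and by the Atkin–Lehner matrices of level $n$, since $ad\equiv1$ implies $a\equiv d$ modulo $h$ (compare [AL]).

**Proposition 5.6.** *We have $\operatorname{gon}_{\mathbb C}X_0(N)\ge6$ for $N=108,112,117,128,144$.*

*Proof.* By (A) the gonality is at least 5. Suppose there is a pencil of degree 5. We give a group $G$ of automorphisms and bound the stabilizer $H\subset G$ of the pencil by Lemma 3.5. In each case the orbit is too large for Lemma 3.4.

*$N=108$, $g=10$.* Reduction modulo 2 and the map $(ab,ac/3)$ modulo 3 give $\Gamma_0(3)/\Gamma_{3,6}\cong S_3\times(\mathbb Z/3)^2$. Take $G=(\mathbb Z/3)^3$. This group does not embed in $\mathrm{PGL}_3(\mathbb C)$, so the curve is not a smooth plane sextic. We have $|H|\le3$, giving at least 9 pencils.

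*$N=144$, $g=13$.* The group $\mathrm{SL}_2(\mathbb Z)/\Gamma_{1,12}\cong S_4\times A_4$ contains $G=(\mathbb Z/2)^4$. We have $|H|\le2$, giving at least 8 pencils.

*$N=112$, $g=11$.* The group $\Gamma_0(7)/\Gamma_{7,4}\cong S_4$ and $w_7$ generate a group $G$ of order 48. As $S_4$ has trivial centre and no outer automorphisms, $G\cong S_4\times\mathbb Z/2$. The group $H$ is cyclic, or dihedral of twice odd order. So $|H|\le6$, giving at least 8 pencils.

*$N=117$, $g=11$.* The group $\Gamma_0(13)/\Gamma_{13,3}\cong A_4$ commutes with $w_{13}$, whose matrix is scalar modulo 3. Take $G=A_4\times\langle w_{13}\rangle$. Since 3 is inert in $\mathbb Q(\sqrt{-13})$, the involution $w_{13}$ has no fixed points, so it is not in $H$. Thus $H$ embeds in $A_4$ and contains no four-group. So $|H|\le3$, giving at least 8 pencils.

*$N=128$, $g=9$.* Take $G=\Gamma_0^+(2)/\Gamma_{2,8}$, of order 128. The Fricke group $\Gamma_0^+(2)$ has elliptic points of orders 2 and 4, and one cusp, where the translation has order 8 in $G$. So point stabilizers in $G$ have order at most 8. The group $H$ is cyclic and fixes a point. So $|H|\le8$, giving at least 16 pencils. ∎

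The next three levels have involutions with many fixed points. Take
$$(N,n,h,m)=(160,10,4,5),\quad(136,34,2,17),\quad(176,11,4,11).$$
The covering $X_0(N)\to X_0(n)$ given by $\Gamma_{n,h}\subset\Gamma_0(n)$ has degree 16, 4, 24 respectively. It is unramified above the fixed points of $w_m$. Every point above one of these is fixed by an involution of the form
$$\mu=\begin{pmatrix}m\alpha&\beta\\n\delta&-m\alpha\end{pmatrix},\qquad m\alpha^2+\frac nm\beta\delta=-1.\tag{2}$$
Two such matrices induce the same involution exactly when $\mu\mu'/m\in\Gamma_{n,h}$, that is, when
$$\alpha\beta'\equiv\alpha'\beta\quad\text{and}\quad\alpha\delta'\equiv\alpha'\delta\pmod h.\tag{3}$$

**Proposition 5.7.** *We have $\operatorname{gon}_{\mathbb C}X_0(160)\ge8$.*

*Proof.* By (2), $\alpha$ is odd and $\beta\delta\equiv1\pmod4$. By (3) there are two involutions, distinguished by $\alpha\beta$ modulo 4. Conjugation by $z\mapsto z+1$ replaces $(\alpha,\beta)$ with $(\alpha+2\delta,\ \beta-10\alpha-10\delta)$, so it exchanges them.

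Between them they fix the 32 points above the two fixed points of $w_5$ on $X_0(10)$. Each therefore has $\nu\ge16$. By Lemma 3.1, a function of degree at most 7 is invariant under both. They lie in a group of order 32, so such a function has degree 4. This contradicts (A). ∎

**Proposition 5.8.** *For $N=136,176$, the curve $X_0(N)$ has $\mathbb C$-gonality 6 and $\mathbb Q$-gonality 8.*

*Proof.* For $N=136$, equation (2) makes $\alpha,\beta,\delta$ odd. By (3), a single involution $\sigma$ fixes all 16 points above the four fixed points of $w_{17}$ on $X_0(34)$.

For $N=176$, take the fixed point of $w_{11}$ on $X_0(11)$ given by $(\alpha,\beta,\delta)=(1,2,-6)$. The matrices fixing the points above it have $\beta,\delta$ even, hence $\beta\equiv\delta\equiv2\pmod4$ by (2). A single involution $\sigma$ thus fixes all 24 of these points. It commutes with the covering group, and in particular with $q\mapsto iq$.

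The genera of $X_0(N)$ are 15 and 19, so $Y=X_0(N)/\sigma$ has genus at most 4. By Lemma 3.1, every function of degree at most 7 comes from $Y$. By (A), $\operatorname{gon}_{\mathbb C}Y>2$. Hence $Y$ is trigonal and $\operatorname{gon}_{\mathbb C}X_0(N)=6$.

Return to the usual coordinate on $X_0(N)$. Let $\tau$ be $q\mapsto-q$, and let $\tau'=w_N\tau w_N$ be the covering involution of $X_0(N)\to X_0(N/2)$. Since $\beta\equiv\delta\equiv h/2\pmod h$, multiplying matrices gives $\sigma=w_m\tau'\tau$. So $\sigma$ is defined over $\mathbb Q$. It remains to show that $Y$ is not trigonal over $\mathbb Q$.

The involution $\tau'$ fixes forms of level $N/2$ and negates newforms of level $N$. Let $f$ and $f'$ be the weight 2 newforms of levels $m$ and $N/4$. Their $w_m$-signs are $-1$ and $+1$; we take all signs and coefficients from [Cre]. The following forms are $\sigma$-invariant, with the indicated signs under $(w_m,\tau,\tau')$:

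- the odd part $f_{\rm odd}$ of $f$, which has level $4m$: $(-,-,+)$;
- its transform by $w_N$, which we normalize and call $h_4$: $(-,+,-)$;
- $h_2=f'(q^2)$: $(+,+,+)$.

For $N=136$ put $h_1=f_{\rm odd}$, and let $h_3$ be the newform of level 136 with $a_{17}=-1$, which has signs $(+,-,-)$. Then $h_4=f(q^2)+2f(q^4)+8f(q^8)$, and
$$\begin{aligned}h_1&=q-2q^5+4q^7+O(q^9),&h_2&=q^2+q^4-2q^6+O(q^8),\\h_3&=q+2q^3+O(q^9),&h_4&=q^2+q^4+O(q^8).\end{aligned}$$

For $N=176$ write $f_{\rm odd}=h_1-h_3$, separating the exponents modulo 4. Both parts are invariant because $\sigma$ commutes with $q\mapsto iq$. Then $h_4=f(q^4)+4f(q^8)+8f(q^{16})$, and
$$\begin{aligned}h_1&=q+q^5-2q^9+\cdots,&h_2&=q^2+q^6-3q^{10}+\cdots,\\h_3&=q^3+2q^7-q^{11}+\cdots,&h_4&=q^4+2q^8-q^{12}+\cdots.\end{aligned}$$

So $Y$ has genus 4, and its canonical model lies on a unique quadric. The equation of this quadric is an eigenvector for $\langle\tau,\tau'\rangle$, respectively for $q\mapsto iq$. Among such eigenvectors the displayed coefficients allow only
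$$h_3^2=h_1^2+3h_2^2+h_4^2\quad(N=136),\qquad h_1h_3=h_2^2+h_4^2\quad(N=176).$$
Neither quadric contains a real line. A rational fibre of a degree 3 function on $Y$ over $\mathbb Q$ would span such a line. Hence $\operatorname{gon}_{\mathbb Q}Y=4$. ∎

### 5.4. Levels settled by an Atkin–Lehner involution

The method here is that of [NO]. We list triples $(N,m;\nu(w_m))$, omitting $m$ when $m=N$. The values of $\nu$ are given by the class number formula in [FH].

**List I.** (105,35;16), (116;12), (118,59;18), (123,41;16), (124,31;18), (129;12), (135;12), (139;12), (141,47;20), (146;16), (149;14), (151;14), (155;16), (159;20), (164;16), (179;20), (215;28), (227;20), (239;30).

**List II.** (110,55;16), (161;16), (177,59;24), (188,47;30), (199;18), (251;28), (311;38).

**List III.** (120,15;16), (126,63;16), (138,23;24), (156,39;24), (158,79;20), (165,11;16), (166,83;18), (168,56;16), (171;16), (183;16), (184,23;24), (185;16), (190,95;32), (195,39;16), (203;16), (205,41;16), (206;20), (209;20), (213,71;28), (221;16), (263;26), (269;22), (279;24), (284,71;42), (287;28), (299;32), (359;38).

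**Proposition 5.9.** *The pair $(\operatorname{gon}_{\mathbb Q},\operatorname{gon}_{\mathbb C})$ of $X_0(N)$ is $(6,6)$ in List I, $(8,6)$ in List II, and $(8,8)$ in List III.*

*Proof.* Put $Y=X_0(N)/w_m$. Always $\nu\ge12$, so Lemma 3.1 and (A) give $\operatorname{gon}_{\mathbb C}X_0(N)\ge6$. In Lists II and III, every function of degree at most 7 comes from $Y$.

In List I the level 135 is covered by Proposition 5.1. The curve $Y$ is trigonal over $\mathbb Q$ for $N=116,129,155,159,215$ by [BD], and for $N=146,164,227$ by [HS2]. At the other levels it has genus 3.

In List II, $Y$ has genus 4 and is not trigonal over $\mathbb Q$. This is in [BD] when $m=N$ and in [Or2] otherwise.

In List III, $Y$ is not trigonal over $\mathbb C$ [HS2]. It has a function of degree 4 over $\mathbb Q$ for $N=183,185,203,263,269,359$ by [Or1]. At the other levels it is a double cover of a hyperelliptic Atkin–Lehner quotient [FH]. ∎

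The nine facts taken from [Or1, Or2] are machine computations on quotients of genus at most 6, and they repeat computations made in [NO]. Theorem 1.2 does not use them.

## 6. Proofs of the main results

*Proof of Theorem 1.2.* Proposition 5.2 gives the upper bounds in parts 1 and 2. The lower bounds in part 1 are Propositions 5.3, 5.4 and 5.6, and those in part 2 are Propositions 5.3, 5.5 and 5.7. Part 3 is Proposition 5.8, and part 4 is contained in Proposition 5.3. ∎

*Proof of Theorem 1.1.* Combine (A), Proposition 5.2, Theorem 1.2 and Proposition 5.9, using $\operatorname{gon}_{\mathbb C}\le\operatorname{gon}_{\mathbb Q}$. Together they cover every level tabulated in [NO] outside $\mathcal E$. ∎

## 7. Limits of the method

Proposition 3.2 is effective when $s$ and the gonality of $X_0(N/p)$ are both large enough. For $N=134$ and $p=2$ we have $s=7$, so it gives only $\operatorname{gon}_{\mathbb C}\ge7$. At prime level the components are rational and Corollary 3.3 is too weak.

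Our general lower bounds also hold over $\mathbb C$. They cannot settle levels such as 76, 97, 106 and 157, where pencils of smaller degree exist over $\mathbb C$ and the question is their field of definition. For the levels in $\mathcal E$ we have no substitute for the arguments of [NO] and [Or3].

## 8. Summary of results

| $N$ | $\operatorname{gon}_{\mathbb Q}$ | $\operatorname{gon}_{\mathbb C}$ | lower bound | upper bound |
|---|---|---|---|---|
| 1–10, 12, 13, 16, 18, 25 | 1 | 1 | | genus 0 |
| other $N\le33$; 35–37, 39–41, 46–50, 59, 71 | 2 | 2 | genus $>0$ | (A) |
| 34, 43, 45, 54, 64, 81 | 3 | 3 | (A) | (A) |
| 38, 44, 53, 61 | 4 | 3 | (A) | (A) |
| $\mathcal T$ | 4 | 4 | (A) | 5.2 |
| 90, 122, 147, 162 | 6 | 6 | 5.3 | 5.2 |
| 84, 93, 115 | 6 | 6 | 5.4 | 5.2 |
| 108, 112, 117, 128, 144 | 6 | 6 | 5.6 | 5.2 |
| List I | 6 | 6 | 5.9 | 5.9 |
| 136, 176 | 8 | 6 | 5.8 | 5.8 |
| List II | 8 | 6 | 5.9 | 5.9 |
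| 114, 130, 150, 192 | 8 | 8 | 5.3 | 5.2 |
| 132 | 8 | 8 | 5.5 | 5.2 |
| 160 | 8 | 8 | 5.7 | 5.2 |
| List III | 8 | 8 | 5.9 | 5.9 |
| 154 | $[8,12]$ | $[8,12]$ | 5.3 | 5.2 |
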